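\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\out}{\mathrm{out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title{On the topological types of stationary patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the topological types of non-radial stationary patches of the SQG and gSQG equations, for every $0<\al<2$: a type occurs if and only if it has at least one hole. The patches have analytic boundary and, outside of at most sixteen types, can be chosen without any symmetry. The same construction gives nonnegative, smooth, compactly supported stationary solutions without any symmetry.
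\end{abstract}

\section{Introduction}

We study time-independent solutions of the generalized surface quasi-geostrophic (gSQG) equations
\begin{equation}\label{gsqg}
\pa_t\theta+\mathbf u\cdot\nabla\theta=0,\qquad \mathbf u=-\nabla^\perp(-\Delta)^{-1+\frac\al2}\theta,\qquad x\in\R^2,
\end{equation}
with $0<\al<2$. For $\al=1$ this is the SQG equation \cite{CMT}, and the endpoint $\al=0$ is the 2D Euler equation. A \emph{patch} is a solution which is the indicator function of a set. For the local theory of patches see \cite{Rod,Gan,CCCGW}.

Uniformly rotating patches bifurcating from disks were found by Hassainia--Hmidi \cite{HH} and Castro--C\'ordoba--G\'omez-Serrano \cite{CCG1,CCG2}. Those bifurcating from annuli are due to de la Hoz--Hassainia--Hmidi \cite{dHH} and Renault \cite{Ren}. Another source of examples is the desingularization of point vortices, see Hmidi--Mateu \cite{HM}, Garc\'ia \cite{Gar}, Hassainia--Wheeler \cite{HW} and, for smooth solutions, Ao--D\'avila--del Pino--Musso--Wei \cite{ADPMW}. This method gives stationary solutions only if $\theta$ is allowed to change sign.

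Stationary patches are much more rigid. G\'omez-Serrano--Park--Shi--Yao \cite{GPSY} proved that for $\al=0$ they are all radial, and that for $0<\al<2$ the simply connected ones are disks. In the other direction, G\'omez-Serrano \cite{GS} constructed, for each $0<\al<2$ and $m\ge2$, a branch of analytic $m$-fold stationary patches with one hole, bifurcating from an annulus of radii $b_m^*$ and $1$. See \cite{BGR} for related work on the shallow-water model. To our knowledge, the patches of \cite{GS} are the only non-radial stationary patches of \eqref{gsqg} known so far.

Patches with several holes have recently been obtained for the Euler equation by Xue--Zhan \cite{XZ}; see also Baroncini--Cantero--Garc\'ia--Hassainia--Mateu \cite{BCGHM} for a sign-changing version. These solutions rotate, and their holes are identical and form a small regular polygon at the center of a disk. In the smooth setting, Castro--Fern\'andez--Garc\'ia \cite{CFG} found the first non-radial stationary solutions of SQG with finite energy. These change sign, have polygonal symmetry, and are perturbations of a profile with algebraic decay.

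The purpose of this paper is to decide which topological types carry a non-radial stationary patch. We show that the absence of holes is the only obstruction. We also show that symmetry is not needed, and that there are non-radial stationary solutions which are smooth, nonnegative and compactly supported.

A set with two holes side by side is never radial, so there is no trivial solution to bifurcate from. As in \cite{XZ,BCGHM}, we put a cluster of small holes near the center of a disk. The holes turn around each other in the direction opposite to the flow of the disk. For holes of size $\ep$ at mutual distance $\ell$, the two motions can cancel when $\ell^{2+\al}\sim\ep^2$. Since $\al>0$ this gives $\ep\ll\ell$, so the holes behave as point vortices. We repeat the procedure inside each hole. Two difficulties appear: the equilibria of an arbitrary cluster are not known to be nondegenerate, and each cluster can be rotated at almost no cost. We avoid both by choosing the centers so as to minimize the energy, and we check one generation at a time that the minimum is interior.

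\subsection{The equations}

Let $K(x)=|x|^{-\al}$ and $\psi=K*\theta$, so that $\mathbf u$ is a constant multiple of $\nabla^\perp\psi$. We write points of $\R^2$ as complex numbers when convenient.

A \emph{regular set} is a nonempty bounded open set $D\subset\R^2$, equal to the interior of its closure, whose boundary consists of finitely many disjoint $C^1$ Jordan curves. A component of $D$ has $N$ \emph{holes} if it is bounded by $N+1$ curves. The homeomorphism type of $D$ is determined by the numbers of holes of its components. As in \cite{GPSY}, $D$ is a \emph{stationary patch} if
\begin{equation}\label{stat}
\psi=K*1_D\quad\text{is constant on each boundary curve of }D.
\end{equation}
The constant may depend on the curve. The tangential derivative of \eqref{stat} is the stationary contour equation of \cite{GS}. \emph{Radial} means radially symmetric about some point. A set or function has \emph{no symmetry} if the identity is the only isometry of $\R^2$ that preserves it.

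If one boundary curve of $D$ encloses all the others, the curves are the vertices of a rooted tree, the \emph{nesting tree} of $D$. The children of a curve are the outermost curves inside it. For a finite rooted tree $T$ we denote by $o$ the root, by $\ch(v)$ the set of children of $v$, by $d(v)$ the depth of $v$ (with $d(o)=0$), and by $T_v$ the set formed by $v$ and its descendants.

We treat two kinds of profiles at the same time. Each is given by a probability measure $\mu$ on a set $I$ of radii:
\begin{itemize}
\item[(P)] (patches) $I=\{1\}$ and $\mu$ is the Dirac mass;
\item[(S)] (smooth profiles) $I=[\frac12,1]$ and $d\mu=\mu(s)ds$, where $0\le\mu\in C_c^\infty((\frac12,1))$, $\mu(\frac34)>0$ and $\int_{3/4}^1d\mu=\frac12$.
\end{itemize}
Let $\T=\R/2\pi\mathbb Z$. Given a small function $h(s,t)$ on $I\times\T$ with zero mean in $t$, put
\[
z_h(s,t)=\sqrt{s^2+2h(s,t)}\,e^{it}.
\]
The curve $z_h(s,\cdot)$ encloses a region $D_h(s)$ of area exactly $\pi s^2$. We define
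\[
\rho_h=\int_I1_{D_h(s)}\,d\mu(s),\qquad \varphi_h=K*\rho_h,\qquad M=\int\rho_h=\pi\int_Is^2d\mu .
\]
In case (S) this is a description by level curves, in the spirit of \cite{CCG3}. Let $a(h)=M^{-1}\int y\rho_h(y)\,dy$ be the centroid, and let $\hat z_h=z_h-a(h)$. For continuous $f$ we have
\begin{align}
\int f\rho_h&=\int_I\int_\T\int_0^1f(\beta z_h)\,(s^2+2h)\,\beta\,d\beta\,dt\,d\mu,\label{area}\\
\int f\,\nabla\rho_h&=\int_I\int_\T f(z_h)\,i\pa_tz_h\,dt\,d\mu.\label{bdry}
\end{align}

\subsection{Functional spaces}

In case (P), fix $c=\frac1{100}$ and let $\lambda_n=1+\int_\T|e^{in\tau}-1|\,|e^{i\tau}-1|^{-\al}d\tau$. For $f=\sum f_ne^{int}$ we use the norms
\[
\|f\|_{\mathcal A}=\sum_n e^{c|n|}|f_n|,\qquad
\|f\|_{\tilde Y}=\sum_n e^{c|n|}(1+|n|)|f_n|,\qquad
\|f\|_{\tilde X}=\sum_n e^{c|n|}(1+|n|)\lambda_n|f_n|.
\]
Since $\lambda_{n+n'}\le\lambda_n+\lambda_{n'}-1\le\lambda_n\lambda_{n'}$, the three spaces are Banach algebras. Their elements are real analytic. The weight $\lambda_n$ allows us to handle $\al<1$, $\al=1$ and $\al>1$ together. In case (S) we take $\tilde X=\tilde Y=C^1(I\times\T)$.

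In both cases $X\subset\tilde X$ and $Y\subset\tilde Y$ are the subspaces of real functions with zero mean in $t$, the operator $P$ subtracts the mean in $t$, and
\[
X_0=\Big\{h\in X:\ \int_I\int_\T s\,h\,e^{it}\,dt\,d\mu=0\Big\}.
\]

Let $\mathcal O\subset\mathbb C^2$ be the set of points at distance less than $\frac1{10}$ from the real annulus $\{y\in\R^2:\frac12\le|y|\le1\}$. We denote by $\mathcal H$ the space of bounded holomorphic functions on $\mathcal O$ which are real at real points, with the supremum norm. Note that $K(x)=(x_1^2+x_2^2)^{-\al/2}$ satisfies
\begin{equation}\label{cone}
K\text{ is holomorphic and }|D^jK(x)|\le C_j|x|^{-\al-j}\quad\text{on }\{x\in\mathbb C^2:|\Im x|<\tfrac12|\Re x|\}.
\end{equation}

\subsection{Theorems and outline of the proofs}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\al<2$ and let $U$ be a regular set. There is a non-radial stationary patch homeomorphic to $U$ if and only if $U$ has at least one hole. In that case the patch can be chosen with real analytic boundary. If moreover $U$ has at least four components, or a component with at least three holes, the patch can also be chosen with no symmetry.
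\end{theorem}

The last hypothesis excludes only sixteen of the types with a hole. Existence follows from a more precise statement, in which the nesting of the curves is prescribed.

\begin{theorem}\label{thm:tree}
Let $0<\al<2$ and let $T$ be a finite rooted tree with at least two vertices. There are non-radial stationary patches with real analytic boundary and nesting tree $T$. More precisely:
\begin{itemize}
\item[(a)] Suppose that some vertex has at least two children. Fix weights $\gamma_w>0$ for $w\ne o$, and for $\delta>0$ define
\begin{equation}\label{radii}
\ep_v=\delta^{\al^{d(v)}},\qquad r_o=1,\qquad r_w=\sqrt{\gamma_w}\,\ep_vr_v\quad(w\in\ch(v)).
\end{equation}
For all small $\delta$ there is such a patch in which the curve $v$ encloses the area $\pi r_v^2$. If siblings have distinct weights and some vertex has at least three children, the patch has no symmetry.
\item[(b)] Suppose that $T$ is a path with $n\ge2$ vertices. For every $m\ge2$ there is a branch of such patches with $m$-fold symmetry, bifurcating from a patch bounded by $n$ concentric circles.
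\end{itemize}
\end{theorem}

The existence theorem of \cite{GS} is the case $n=2$ of (b). Part (a) gives, for instance, connected stationary patches with any number $N\ge2$ of holes, whose areas are in arbitrary prescribed ratios.

\begin{theorem}\label{thm:smooth}
For every $0<\al<2$ there is a stationary solution $\theta\in C_c^\infty(\R^2)$ of \eqref{gsqg}, with $0\le\theta\le1$, which has no symmetry. The set $\{\theta>\frac12\}$ can be given any nesting tree in which some vertex has at least three children. If we only ask that $\theta$ be non-radial, two children suffice.
\end{theorem}

All three theorems fail for $\al=0$, by \cite[Theorems A and B]{GPSY}.

\begin{rem}
We do not decide whether a stationary patch can have more than one outermost curve. This does not affect Theorem \ref{thm:main}, but it would be needed for a classification up to isotopy of the plane. We also do not know whether the sixteen excluded types contain patches with no symmetry.
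\end{rem}

Section \ref{sec:branch} proves Theorems \ref{thm:tree}(a) and \ref{thm:smooth} by a Lyapunov--Schmidt reduction. Section \ref{sec:path} proves Theorem \ref{thm:tree}(b), and Section \ref{sec:class} proves Theorem \ref{thm:main}. The Appendices contain the basic integrals and a lemma on point vortices.

\section{The construction for branching trees}\label{sec:branch}

We attach to each vertex a rescaled copy of a profile $\pm\rho_h$. The argument has six steps, valid in both cases (P) and (S):
\begin{enumerate}
\item The potential of one profile, evaluated on its own curves, depends smoothly on $h$.
\item Its linearization is invertible modulo translations.
\item Up to an affine function, the potential created by the other profiles is small.
\item For given centers, the shapes can be chosen so that each profile solves its equation up to a constant drift.
\item The drifts are given by the gradient of the energy with respect to the centers.
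\item The energy has an interior minimum.
\end{enumerate}

\subsection{Step 1}

Let $S(h)=P(\varphi_h\circ z_h)$. Clearly $S(0)=0$.

\begin{lemma}\label{lem:reg}
On a small ball around $0$ in $X$ the following hold.
\begin{itemize}
\item[(i)] $S$ is a $C^\infty$ map with values in $Y$.
\item[(ii)] The map $(V,h)\mapsto P(V\circ\hat z_h)\in Y$, with $V\in\mathcal H$, is $C^\infty$. Its norm and the norm of its derivative in $h$ are at most $C\|V\|_{\mathcal H}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\tilde X$ is a Banach algebra, $z_h\in\tilde X$ depends analytically on $h$. So does $a(h)$, and $a(0)=0$.

(i) \emph{Case} (P). Write $z=z_h=Re^{it}$, $f_\tau=f(\cdot+\tau)$ and $q_\tau=(R_\tau-R)/|e^{i\tau}-1|$. Then $|z_\tau-z|^2=|e^{i\tau}-1|^2(RR_\tau+q_\tau^2)$, and \eqref{bdry} gives
\begin{equation}\label{contour}
\pa_tS(h)=-\int_\T\frac{\Im\big(\overline{z'}\,(z'_\tau-z')\big)}{|e^{i\tau}-1|^\al}\,\big(RR_\tau+q_\tau^2\big)^{-\al/2}\,d\tau .
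\end{equation}
To justify this for all $\al<2$, replace $K$ by $(|x|^2+\eta^2)^{-\al/2}$ and let $\eta\to0$. The numerator is $O(|\tau|)$, so dominated convergence applies.

From $|e^{in\tau}-1|\le|n||e^{i\tau}-1|$ we get $\|q_\tau\|_{\mathcal A}\le\|R'\|_{\mathcal A}$. Hence, by the binomial series, the last factor in \eqref{contour} is an analytic function of $h$ with values in $L^\infty(\T;\mathcal A)$. By the definition of $\lambda_n$,
\[
\int_\T\frac{\|z'_\tau-z'\|_{\mathcal A}}{|e^{i\tau}-1|^\al}\,d\tau\le\|z\|_{\tilde X}.
\]
So the first factor is a bounded quadratic function of $z\in\tilde X$ with values in $L^1(\T;\mathcal A)$. Thus $\pa_tS(h)\in\mathcal A$ is analytic in $h$, which proves (i).

\emph{Case} (S). For small $h$, the map $z_h$ is a $C^1$ diffeomorphism onto a ring, and $\rho_h(z_h(s,t))=\int_s^1d\mu$. Therefore $\rho_h\in C_c^1$. With $\zeta=(s,t)$, \eqref{bdry} gives
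\[
\nabla_\zeta(\varphi_h\circ z_h)(\zeta)=Dz_h(\zeta)^T\int_I\int_\T K\big(z_0(\zeta)-z_0(\zeta')\big)\,Q_h(\zeta,\zeta')^{-\al/2}\,i\pa_tz_h(\zeta')\,dt'\,d\mu(s'),
\]
where $Q_h=|z_h(\zeta)-z_h(\zeta')|^2/|z_0(\zeta)-z_0(\zeta')|^2$. The function $Q_h$ is bounded and continuous off the diagonal, and in the supremum norm it is a bounded quadratic function of $z_h\in C^1$. Also $Q_0=1$. Since $K$ is locally integrable in the plane, the right-hand side is an analytic function of $h$ with values in $C^0$. This proves (i).

(ii) Cauchy's estimates on polydisks of radius $\frac1{25}$ give $\|(\pa^jV)\circ z_0\|_{\tilde Y}\le C\,j!\,25^{|j|}\|V\|_{\mathcal H}$ for every multi-index $j$. In case (P) we apply them for $|\Im t|<2c$, so that the Fourier coefficients decay like $e^{-2c|n|}$. Hence the Taylor series of $V(z_0+(\hat z_h-z_0))$ converges in the algebra $\tilde Y$ for small $h$, and (ii) follows.
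\end{proof}

\subsection{Step 2}

The quantities $k_n$, $\kappa_n$ and $\Theta_n$ are defined in Appendix \ref{app:int}. For $(h,\Lambda)\in X_0\times\R^2$ let
\[
G(h,\Lambda)=S(h)-P(\Lambda\cdot z_h).
\]

\begin{prop}\label{prop:iso}
$DG(0,0):X_0\times\R^2\to Y$ is an isomorphism. In case {\rm(P)},
\begin{equation}\label{symbol}
DS(0)\,e^{int}=-\Theta_{|n|}\,e^{int}.
\end{equation}
\end{prop}

\begin{proof}
We have $DG(0,0)(h,\Lambda)=DS(0)h-\Lambda\cdot z_0$.

\emph{Case} (P). Formula \eqref{symbol} is known \cite{HH,CCG1}; we recall the computation. The numerator in \eqref{contour} equals $(R'R'_\tau+RR_\tau)\sin\tau+(R'R_\tau-RR'_\tau)\cos\tau$. With $k(\tau)=|e^{i\tau}-1|^{-\al}$ we get
\[
\pa_tDS(0)h=-\int_\T k\Big[\big(1-\tfrac\al2\big)(h+h_\tau)\sin\tau+(h'-h'_\tau)\cos\tau\Big]d\tau=\int_\T k\,(h'_\tau-h'\cos\tau)\,d\tau .
\]
In the last equality we integrated by parts, using $(1-\frac\al2)k\sin\tau=\pa_\tau[(1-\cos\tau)k]$. This gives \eqref{symbol}. The space $X_0$ consists of the modes $|n|\ge2$, and for these $\lambda_n\le C\Theta_{|n|}$ by Lemma \ref{lem:int}. The term $\Lambda\cdot z_0$ supplies the modes $n=\pm1$.

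\emph{Case} (S). The radial derivative of $\varphi_0$ is $\varphi_0'(s)=-\int_Ik_1(s,s')s'\,d\mu(s')<0$, by \eqref{bdry}. We have
\[
DS(0)h=\frac{\varphi_0'(s)}s\,h+\int_I\int_\T K(se^{it}-s'e^{it'})\,h(s',t')\,dt'\,d\mu(s').
\]
The first operator is invertible on $X$. The second is the convolution of $K$ with the $C_c^1$ function $\mu h/s$. It maps into $C^{1,\beta}$ for some $\beta>0$, so it is compact. Since $X_0$ has codimension two in $X$, the operator $DG(0,0)$ is Fredholm of index zero. It remains to prove that it is injective.

Let $DS(0)h=\Lambda\cdot z_0$, and write the $n$-th Fourier coefficient of $h$, $n\ge1$, as $s\,g(s)$. Then
\[
\int_I\big(k_n(s,s')g(s')-k_1(s,s')g(s)\big)s'\,d\mu(s')=
\begin{cases}0,&n\ge2,\\ \frac12(\Lambda_1-i\Lambda_2)\,s,&n=1.\end{cases}
\]
If $n\ge2$, evaluate at a maximum point of $|g|$. Since $0<k_n<k_1$, we obtain $g=0$.

If $n=1$, integrate against $s\,d\mu(s)$. The left-hand side vanishes because $k_1$ is symmetric, so $\Lambda=0$. Evaluating at a maximum point and at a minimum point of $\Re g$, we see that $\Re g$ is $\mu$-almost everywhere equal both to its maximum and to its minimum. So $\Re g$ is constant, and so is $\Im g$. The condition $h\in X_0$ then gives $g=0$.
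\end{proof}

\subsection{Step 3}

Fix $T$ and the weights. Let $\omega=\pi\al\int_Is^{-\al}d\mu>0$. Expanding $K$ in \eqref{bdry} gives
\begin{equation}\label{center}
\nabla\varphi_h(y)=-\omega y+O\big(|y|^2+\|h\|_X\big)\qquad\text{for }|y|\le\tfrac14 .
\end{equation}
For each vertex $v$ with children, let $\xi^v=(\xi_w)_{w\in\ch(v)}$ be a configuration of distinct points of $\R^2$, and put
\begin{equation}\label{W}
W_v(\xi^v)=\frac\omega2\sum_{w\in\ch(v)}\gamma_w|\xi_w|^2+M\sum_{\{w,w'\}\subset\ch(v),\ w\ne w'}\gamma_w\gamma_{w'}K(\xi_w-\xi_{w'}).
\end{equation}
This function is smooth and has compact sublevel sets. By Sard's theorem we can choose a regular value $e_v>\min W_v$ as close to the minimum as we wish. Let
\[
\mathcal U_v=\{W_v\le e_v\},\qquad \mathcal U=\prod_v\mathcal U_v .
\]
By Lemma \ref{lem:collinear} and compactness, we may assume that $\mathcal U_v$ contains no collinear configuration whenever $v$ has at least three children.

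From now on $\xi=(\xi^v)_v$ ranges over a fixed small neighborhood of $\mathcal U$, and each $h_v$ over a fixed small ball of $X_0$. The constants $C$ and the terms $o(1)$, which refer to $\delta\to0$, are uniform in these variables.

With $\ep_v$ and $r_v$ as in \eqref{radii}, set
\[
\ell_v=\ep_v^{\frac2{2+\al}},\qquad p_o=0,\qquad p_w=p_v+\ell_vr_v\xi_w\quad(w\in\ch(v)).
\]
Since $\ep_v^\al=\ep_w$ for $w\in\ch(v)$, we have
\begin{equation}\label{scales}
\ell_v=o(1),\qquad\ep_v=o(\ell_v),\qquad\ep_v^2=\ell_v^{2+\al},\qquad r_v^{-\al}\le C\ep_wr_w^{-\al}\quad(w\in\ch(v)).
\end{equation}
Our ansatz is
\[
\theta=\sum_{v\in T}\theta_v,\qquad\theta_v(x)=\sigma_v\,\rho_{h_v}\Big(\frac{x-p_v}{r_v}+a(h_v)\Big),\qquad\sigma_v=(-1)^{d(v)} .
\]
The profile $\theta_v$ has mass $m_v=\sigma_vMr_v^2$ and centroid exactly $p_v$. The \emph{curves of $v$} are $p_v+r_v\hat z_{h_v}(s,\cdot)$, $s\in I$. For small $\delta$, \eqref{scales} gives the following picture:
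\begin{itemize}
\item $\theta_v$ is supported in $B(p_v,2r_v)$ and equals $\sigma_v$ on $B(p_v,r_v/3)$;
\item the profiles of the descendants of $v$ are supported in $B(p_v,C\ell_vr_v)$;
\item the balls $B(p_w,2r_w)$, $w\in\ch(v)$, are at mutual distance at least $C^{-1}\ell_vr_v$.
\end{itemize}

Write $\psi_v=K*\theta_v$, $\theta_{T_v}=\sum_{u\in T_v}\theta_u$ and $\psi_v^\out=\sum_{u\notin T_v}\psi_u$. The rescaled potential acting on $v$, with an affine part removed, is
\[
V_v(y)=\sigma_vr_v^{\al-2}\Big[(\psi-\psi_v)(p_v+r_vy)-\psi_v^\out(p_v)-r_v\nabla\psi_v^\out(p_v)\cdot y\Big].
\]

\begin{lemma}\label{lem:inter}
For small $\delta$, $V_v$ is a $C^1$ function of $h=(h_u)_{u\in T}$ and $\xi$ with values in $\mathcal H$, and
\begin{equation}\label{Vbound}
\|V_v\|_{\mathcal H}+\|D_hV_v\|\le C\ep_v .
\end{equation}
Moreover,
\begin{equation}\label{hess}
|D^2\psi_v^\out|\le C\ep_vr_v^{-\al}\quad\text{on }B(p_v,2r_v).
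\end{equation}
\end{lemma}

\begin{proof}
We estimate each $\psi_u$, $u\ne v$, at complex points, using \eqref{cone}.

If $u$ is an ancestor of $v$, the curves of $u$ are at distance at least $r_u/4$ from $p_v$, and $r_v=o(r_u)$. By \eqref{bdry}, $\nabla\psi_u$ is the integral of $K$ against a measure of total variation $O(r_u)$ carried by these curves. So $\psi_u$ extends holomorphically to the complex ball $|x-p_v|<2r_v$, and there $|D^2\psi_u|\le Cr_u^{-\al}$.

If $u\notin T_v$ is not an ancestor of $v$, let $u_0$ be the last common ancestor of $u$ and $v$. Then $r_u,r_v\le C\ep_{u_0}r_{u_0}$, and the support of $\theta_u$ is at distance at least $C^{-1}\ell_{u_0}r_{u_0}$ from $p_v$. By \eqref{area}, on the same complex ball,
\[
|D^2\psi_u|\le C\ep_{u_0}^2r_{u_0}^2(\ell_{u_0}r_{u_0})^{-2-\al}=Cr_{u_0}^{-\al}.
\]
In both situations the bound involves the radius of an ancestor of $v$. By \eqref{scales} it is at most $C\ep_vr_v^{-\al}$. This proves \eqref{hess}. By Taylor's formula, the contribution of $\psi_v^\out$ to $V_v$ is $O(\ep_v)$ in $\mathcal H$.

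If $u$ is a descendant of $v$, then $r_u\le C\ep_vr_v$ and $\theta_u$ is supported in $B(p_v,C\ell_vr_v)$. By \eqref{area}, $|\psi_u(p_v+r_vy)|\le C\ep_v^2r_v^{2-\al}$ for $y\in\mathcal O$.

In all three situations, the source points and the weights in \eqref{area} and \eqref{bdry} depend smoothly on $(h_u,\xi)$, and we may differentiate under the integral sign. A unit variation of $h_u$ changes the weights by $O(1)$ and moves the source points by $O(r_u)$. The latter is at most a constant times their distance to the point of evaluation. By \eqref{cone}, the derivatives in $h$ therefore satisfy the same bounds.
\end{proof}

\subsection{Step 4}

\begin{prop}\label{prop:shape}
For small $\delta$ there are $C^1$ functions $\xi\mapsto(h_v,\Lambda_v)\in X_0\times\R^2$, $v\in T$, with
\begin{equation}\label{hbound}
\|h_v\|_X+|\Lambda_v|\le C\ep_v,
\end{equation}
such that
\begin{equation}\label{drift}
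\psi(x)-U_v\cdot x\ \text{ is constant on each curve of }v,\qquad U_v=\sigma_vr_v^{1-\al}\Lambda_v+\nabla\psi_v^\out(p_v).
\end{equation}
\end{prop}

\begin{proof}
Since $\psi_v(p_v+r_v\hat z_{h_v})=\sigma_vr_v^{2-\al}\varphi_{h_v}(z_{h_v})$, condition \eqref{drift} is equivalent to
\[
G(h_v,\Lambda_v)+P(V_v\circ\hat z_{h_v})=0,\qquad v\in T .
\]
The first term does not depend on $\delta$ or $\xi$. By Proposition \ref{prop:iso} it is a diffeomorphism near the origin, and it vanishes there. By Lemmas \ref{lem:reg} and \ref{lem:inter}, the second term and its derivative in $h$ are $O(\ep_v)$ on a fixed ball. The contraction principle gives a unique solution in a fixed small ball, and the implicit function theorem shows that it is $C^1$ in $\xi$. Finally,
\[
\|h_v\|_X+|\Lambda_v|\le C\|G(h_v,\Lambda_v)\|_Y\le C\ep_v .\qedhere
\]
\end{proof}

\subsection{Step 5}

With the shapes given by Proposition \ref{prop:shape}, define
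\[
\mathcal E(\xi)=\frac12\int\theta\,\psi,\qquad F_v=\sum_{u\in T_v}m_uU_u .
\]

\begin{lemma}\label{lem:energy}
The function $\mathcal E$ is $C^1$, and
\begin{align}
\nabla_{\xi_w}\mathcal E&=\ell_vr_vF_w\qquad(w\in\ch(v)),\label{gradE}\\
F_v&=\int\theta_{T_v}\nabla\psi_v^\out\qquad(v\in T).\label{force}
\end{align}
In particular $F_o=0$.
\end{lemma}

\begin{proof}
Let $\xi$ move along a $C^1$ path, and let $x_v=p_v+r_v\hat z_{h_v}$. For continuous $f$, the derivative of $\int f\theta_v$ along the path is
\[
\langle\dot\theta_v,f\rangle=\sigma_v\int_I\int_\T f(x_v)\ \dot x_v\cdot(-i\pa_tx_v)\,dt\,d\mu .
\]
For smooth $f$ this is the transport formula, and its integrated form extends to continuous $f$ by density. If $(\theta,\psi)$ and $(\theta',\psi')$ correspond to two points of the path, the difference of their energies is $\frac12\int(\theta'-\theta)(\psi'+\psi)$. Since $\psi'\to\psi$ uniformly as the points merge, we obtain $\dot{\mathcal E}=\sum_v\langle\dot\theta_v,\psi\rangle$.

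The area enclosed by each curve is constant along the path. So the constants in \eqref{drift} do not contribute, and
\[
\langle\dot\theta_v,\psi\rangle=U_v\cdot\langle\dot\theta_v,x\rangle=m_vU_v\cdot\dot p_v .
\]
Changing $\xi_w$ translates the points $p_u$, $u\in T_w$, and fixes the other centers. This proves \eqref{gradE}.

In the same way, \eqref{bdry} and \eqref{drift} give $m_vU_v=-\int\psi\nabla\theta_v=\sum_uf_{vu}$, where $f_{vu}=-\int\psi_u\nabla\theta_v$. The mutual energy $\int\theta_v\psi_u$ does not change when both profiles are translated by the same vector. Differentiating as above gives $f_{vu}+f_{uv}=0$, also when $u=v$. Therefore the terms with both indices in $T_v$ cancel in $F_v$. What remains is $-\int\psi_v^\out\nabla\theta_{T_v}$, which is \eqref{force}.
\end{proof}

\subsection{Step 6}

The next estimate requires the total force on $T_v$ to vanish. Without this hypothesis, the field of the earlier generations could dominate the forces inside the cluster.

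\begin{lemma}\label{lem:force}
Let $\xi\in\mathcal U$, and let $v$ be a vertex with $F_v=0$. Then, for $w\in\ch(v)$,
\[
F_w=M\ep_v^2\ell_vr_v^{3-\al}\big(\nabla_{\xi_w}W_v(\xi^v)+o(1)\big).
\]
\end{lemma}

\begin{proof}
For every vertex $u$ we have
\begin{equation}\label{mass}
\int\theta_{T_u}=\sigma_uMr_u^2(1+o(1)),\qquad\int|\theta_{T_u}|\le Cr_u^2 .
\end{equation}
By \eqref{hess}, $\nabla\psi_v^\out$ oscillates by at most $C\ep_vr_v^{1-\al}$ on $B(p_v,2r_v)$. Together with $F_v=0$, \eqref{force} and \eqref{mass}, this gives
\[
|\nabla\psi_v^\out|\le C\ep_vr_v^{1-\al}=o(\ell_v)\,r_v^{1-\al}\quad\text{on }B(p_v,2r_v).
\]
Let $x\in B(p_w,2r_w)$, so that $x=p_v+\ell_vr_v(\xi_w+o(1))$. By \eqref{center}, \eqref{hbound} and $\ep_v=o(\ell_v)$,
\[
\nabla\psi_v(x)=-\sigma_v\ell_vr_v^{1-\al}\big(\omega\xi_w+o(1)\big).
\]
If $w'$ is a sibling of $w$, then \eqref{mass} and $\ep_v^2=\ell_v^{2+\al}$ give
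\[
\nabla(K*\theta_{T_{w'}})(x)=-\sigma_v\ell_vr_v^{1-\al}\big(M\gamma_{w'}\nabla K(\xi_w-\xi_{w'})+o(1)\big).
\]
Now $\psi_w^\out=\psi_v^\out+\psi_v+\sum_{w'\ne w}K*\theta_{T_{w'}}$. Adding the three estimates, we find
\[
\nabla\psi_w^\out(x)=-\sigma_v\ell_vr_v^{1-\al}\big(\gamma_w^{-1}\nabla_{\xi_w}W_v+o(1)\big).
\]
We insert this in \eqref{force} and use $\int\theta_{T_w}=-\sigma_vM\gamma_w\ep_v^2r_v^2(1+o(1))$.
\end{proof}

\begin{prop}\label{prop:min}
For small $\delta$, at any minimum point of $\mathcal E$ on the compact set $\mathcal U$ we have $U_v=0$ for all $v$.
\end{prop}

\begin{proof}
We show that $F_v=0$ by induction on the depth. We know that $F_o=0$. Suppose that $F_v=0$ and that $v$ has children. By \eqref{gradE} and Lemma \ref{lem:force}, $\nabla_{\xi^v}\mathcal E$ is a positive multiple of $\nabla W_v+o(1)$.

On $\{W_v=e_v\}$ the norm of $\nabla W_v$ is bounded below, independently of $\delta$. If $\xi^v$ belonged to this set, moving it in the direction $-\nabla W_v$ would keep $\xi$ in $\mathcal U$ and decrease $\mathcal E$. Hence $\xi^v$ is interior to $\mathcal U_v$, and $\nabla_{\xi^v}\mathcal E=0$. By \eqref{gradE}, $F_w=0$ for all $w\in\ch(v)$. This closes the induction.

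Finally, $m_vU_v=F_v-\sum_{w\in\ch(v)}F_w=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:tree}(a) and \ref{thm:smooth}}

Take $\xi$ as in Proposition \ref{prop:min}. By \eqref{drift}, $\psi$ is constant on every curve of every vertex.

In case (P), $\theta$ is the indicator function of the set $D$ of points enclosed by an odd number of curves. So $D$ is a stationary patch with nesting tree $T$ and the stated areas. Its boundary is analytic because $h_v\in X$.

In case (S), $\theta\in C_c^1$ and $0\le\theta\le1$. The curves of $v$ foliate a ring, on which $\theta$ equals $\int_s^1d\mu$ or $1-\int_s^1d\mu$. Outside the rings $\theta$ is locally constant. Hence $\nabla^\perp\psi\cdot\nabla\theta=0$. The set $D=\{\theta>\frac12\}$ is bounded by the curves with $s=\frac34$, and its nesting tree is $T$.

\emph{Smoothness in case} (S). Since $U_v=0$, on the ring of $v$ we have
\[
\sigma_vr_v^{\al-2}\psi(p_v+r_vy)=\varphi_{h_v}(y+a(h_v))+V_v(y)-\Lambda_v\cdot y+\text{const}.
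\]
By \eqref{Vbound} and \eqref{hbound}, the gradient of the right-hand side is uniformly close to $\nabla\varphi_0$, and $\varphi_0'<0$ on $I$. So, in polar coordinates about $p_v-r_va(h_v)$, the radial derivative of $\psi$ does not vanish on the ring.

The curves of $v$ are therefore the level curves $\{\psi=\lambda\}$ in the ring. By the implicit function theorem they are graphs $R(\lambda,t)$, with $R$ as regular as $\psi$. The label $s$ of a curve is given by $\pi r_v^2s^2=\frac12\int_\T R(\lambda,t)^2dt$. Hence $s$, as a function on the open ring, has the same local H\"older regularity as $\psi$. So does $\theta$, because $\mu$ is smooth and vanishes near the endpoints of $I$. On the other hand, $\theta\in C_c^\beta$ implies $\psi\in C^{\beta'}_{\rm loc}$ for all $\beta'<\beta+2-\al$. Iterating gives $\theta\in C_c^\infty$.

\emph{Symmetries.} The boundary curves of a radial set are totally ordered by inclusion. Since $T$ branches, $D$ is not radial.

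Suppose now that siblings have distinct weights and that $v$ has at least three children. An isometry which preserves $\theta$ permutes the boundary curves of $D$, and it respects both the nesting and the enclosed areas. By induction on the depth it maps each curve to itself. So it fixes the centroid of the region enclosed by each curve. For $w\in\ch(v)$ this centroid is
\[
p_w+O(r_w)=p_v+\ell_vr_v(\xi_w+o(1)).
\]
The compact set $\mathcal U_v$ contains no collinear configuration, so for small $\delta$ these centroids are not collinear. The isometry is therefore the identity. \qed

\section{Bifurcation from concentric circles}\label{sec:path}

We prove Theorem \ref{thm:tree}(b), working in case (P). As in \cite{GS}, the bifurcation parameter is a radius. We use the following form of the Crandall--Rabinowitz theorem \cite{CR}.

Let $\mathcal F(b,h)$ be a $C^2$ map between Banach spaces, with $b\in\R$ and $\mathcal F(b,0)=0$. Suppose that $L=D_h\mathcal F(b_0,0)$ has a kernel spanned by $h_0\neq0$ and a closed range of codimension one, and that $\pa_bD_h\mathcal F(b_0,0)h_0$ is not in that range. Then $\mathcal F$ has a continuous curve of zeros $(b(\eta),\eta h_0+o(\eta))$, for small $\eta$, with $b(0)=b_0$.

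\subsection{Two circles}

For $N\ge2$ and $0<b<1$ let
\[
B_N(b)=\begin{pmatrix}b\kappa_1(b)&-b^2\kappa_N(b)\\-b^{\al-2}\kappa_N(b)&b^{\al-1}\kappa_1(b)\end{pmatrix}.
\]
Conjugation by $\operatorname{diag}(1,-b^{2-\al/2})$ turns $B_N$ into a symmetric matrix with the same diagonal and with off-diagonal entries $b^{\al/2}\kappa_N$. Let $\nu_N(b)$ be its largest eigenvalue. Since the entries are positive, this eigenvalue is simple and has a positive eigenvector. The next lemma is a short route to the spectral information in \cite{GS}.

\begin{lemma}\label{lem:bstar}
We have $\nu_N'>0$ and $\nu_{N+1}<\nu_N$. For each $m\ge2$ there is a unique $b_m^*\in(0,1)$ with $\nu_m(b_m^*)=\Theta_m$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:int}, all entries of the symmetric matrix have positive derivative in $b$ and tend to $0$ as $b\to0$. The off-diagonal entries decrease strictly with $N$. As the eigenvector is positive, this gives the first two claims, and also $\nu_m(0^+)=0$. Testing with the vector $(1,1)$ gives
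\[
\nu_m\ge b(\kappa_1+\kappa_m)=b(\kappa_1-\kappa_m)+2b\kappa_m .
\]
As $b\to1$ we have $\kappa_1-\kappa_m\to\Theta_m$, while $\kappa_m$ is positive and increasing. So $\nu_m>\Theta_m$ near $b=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}(b)}

Fix $m\ge2$, and a compact interval $J\subset(0,1)$ with $b_m^*$ in its interior, such that $\max_J\nu_m<\Theta_{2m}$. For $b\in J$ and small $\delta$ take
\[
r_1=1,\qquad r_2=b,\qquad r_j=\delta^{j-2}\quad(3\le j\le n),\qquad \sigma_j=(-1)^{j-1}.
\]
Let $X_m\subset X$ and $Y_m\subset Y$ be the subspaces of even, $2\pi/m$-periodic functions. For small $h\in X_m^n$ put
\[
\theta=\sum_{j=1}^n\sigma_j1_{r_jD_{h_j}(1)},\qquad\mathcal F_j(b,h)=\sigma_jr_j^{\al-2}P\big(\psi(r_jz_{h_j})\big).
\]
The zeros of $\mathcal F=(\mathcal F_j)_j$ are stationary patches, and $\mathcal F(b,0)=0$.

\emph{Regularity.} The contribution of the curve $j$ to $\mathcal F_j$ is $S(h_j)$. Write $z_j=z_{h_j}=R_je^{it}$. The contribution of a curve $l\ne j$ to $\pa_t\mathcal F_j$ is
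\[
-\sigma_j\sigma_lr_j^{\al-1}r_l\int_\T\frac{\Im\big(\overline{z_j'}\,z'_{l,\tau}\big)}{\big(r_j^2R_j^2+r_l^2R_{l,\tau}^2-2r_jr_lR_jR_{l,\tau}\cos\tau\big)^{\al/2}}\,d\tau .
\]
The expression in parentheses is close in $\mathcal A$ to the constant $|r_j-r_le^{i\tau}|^2$, which is bounded below. So, for fixed $\delta$, the map $\mathcal F$ is smooth near $h=0$. By symmetry it takes values in $Y_m^n$.

\emph{Linearization.} $D_h\mathcal F(b,0)$ acts on the coefficients $(A_j)_j$ of $\cos Nt$ by a matrix $\mathcal M_N^\delta(b)$. By \eqref{symbol}, its $j$-th row gives
\[
-\Theta_NA_j+\sum_{l\ne j}\sigma_j\sigma_lr_j^{\al-2}\big(r_l^2k_N(r_j,r_l)A_l-r_jr_lk_1(r_j,r_l)A_j\big).
\]
Let $\beta<1$ be the ratio of the smaller of $r_j,r_l$ to the larger. The $l$-th term, divided by $\sigma_j\sigma_l$, equals
\[
\beta^2\kappa_N(\beta)A_l-\beta\kappa_1(\beta)A_j\quad\text{if }r_l<r_j,\qquad
\beta^{\al-2}\kappa_N(\beta)A_l-\beta^{\al-1}\kappa_1(\beta)A_j\quad\text{if }r_l>r_j .
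\]
Unless $\{j,l\}=\{1,2\}$, we have $\beta\le C\delta$. Since $\kappa_1=O(\beta)$ and $\kappa_N\le\kappa_2=O(\beta^2)$, we get
\begin{equation}\label{matrix}
\mathcal M_N^\delta(b)=-\Theta_N\,\mathrm{Id}+\begin{pmatrix}B_N(b)&0\\0&0\end{pmatrix}+O(\delta^\al),
\end{equation}
uniformly in $N\ge2$ and $b\in J$. For $N=m$ the derivative of the error in $b$ is also $O(\delta^\al)$, by \eqref{kappa}.

\emph{Kernel, range and transversality.} For $N\ge2m$ and $b\in J$ we have
\[
\Theta_N-\nu_N(b)\ge\Theta_N-\max_J\nu_m\ge C^{-1}\Theta_N .
\]
By \eqref{matrix} and Lemma \ref{lem:int}, for small $\delta$ the matrix $\mathcal M_N^\delta(b)$ is invertible, with an inverse of norm at most $C/\lambda_N$. So the linearization is an isomorphism on the modes $N=2m,3m,\dots$

For $N=m$, the determinant of the main term in \eqref{matrix} has a simple zero at $b_m^*$, by Lemma \ref{lem:bstar}. Hence $\det\mathcal M_m^\delta$ has a simple zero $b_0$ near $b_m^*$. At this point Jacobi's formula gives
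\[
\operatorname{tr}\big(\operatorname{adj}(\mathcal M_m^\delta)\,\pa_b\mathcal M_m^\delta\big)\ne0 .
\]
In particular the adjugate is not zero. So $\mathcal M_m^\delta(b_0)$ has rank $n-1$, and its adjugate is $AA_*^T$, where $A$ spans the kernel and $A_*$ spans the orthogonal complement of the range. The trace above equals $A_*^T\pa_b\mathcal M_m^\delta A$, and its nonvanishing is the transversality condition.

The Crandall--Rabinowitz theorem now gives a branch of solutions $h=\eta A\cos mt+o(\eta)$. They have analytic boundary, and their centroid is the origin. For small $\eta\ne0$ some boundary curve is not a circle centered there, so they are not radial. \qed

\section{The classification}\label{sec:class}

The need for a hole goes back to \cite{GPSY}, and we claim no novelty for it. We include a short proof which allows several components with different boundary constants. It is an infinitesimal form of the continuous Steiner symmetrization used there.

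\begin{prop}\label{prop:rigid}
A stationary patch $D$ without holes is a disk.
\end{prop}

\begin{proof}
For almost every $y$, the horizontal slice of $D$ at height $y$ is a finite union of intervals $J=(a_J,b_J)$. Their number is an integrable function of $y$, because $\pa D$ has finite length. Let $c_J$ be the midpoint of $J$. Both endpoints of $J$ lie on the boundary of one component of $D$, and this boundary is a single curve. Hence $\psi(b_J,y)=\psi(a_J,y)$.

For an interval $J'$ at height $y'\ne y$, put
\[
H(x)=\int_{J'}K(x-x',y-y')\,dx',\qquad
g(J,J')=H(b_J)-H(a_J)=\int_J\int_{J'}\pa_1K(x-x',y-y')\,dx'\,dx .
\]
Then $g(J,J')=-g(J',J)$. The function $H$ is a strictly decreasing function of $|x-c_{J'}|$. So $(c_J-c_{J'})\,g(J,J')\le0$, with equality only if $c_J=c_{J'}$.

We have $\int\sum_{J'}g(J,J')\,dy'=\psi(b_J,y)-\psi(a_J,y)=0$ and $\int\sum_{J'}|g(J,J')|\,dy'\le2\|\psi\|_\infty$. By Fubini's theorem,
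\[
0=\iint\sum_{J,J'}c_J\,g(J,J')\,dy\,dy'=\frac12\iint\sum_{J,J'}(c_J-c_{J'})\,g(J,J')\,dy\,dy' .
\]
Thus the intervals of almost all slices have the same midpoint, and $D$ is symmetric about a vertical line. The same argument applies in every direction, and all the axes pass through the centroid. So $D$ is radial. Having no holes, it is a disk.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:rigid}. Conversely, let $N\ge1$ be the largest number of holes of a component of $U$, and single out one such component. We build a tree $T$ as follows. The root has $N$ children. To one of these we attach a child for each remaining component of $U$, and we give that child as many children as the component has holes.

Any regular set with nesting tree $T$ is homeomorphic to $U$, so Theorem \ref{thm:tree} provides the patch. If $N\ge3$, or if $U$ has at least four components, some vertex of $T$ has at least three children. We then apply Theorem \ref{thm:tree}(a) with distinct weights.
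\end{proof}

\appendix

\section{Basic integrals}\label{app:int}

For $n\ge1$, distinct $r,r'>0$ and $0<b<1$, let
\[
k_n(r,r')=\int_\T\frac{\cos n\tau}{|r-r'e^{i\tau}|^\al}\,d\tau,\qquad
\kappa_n(b)=k_n(1,b),\qquad
\Theta_n=\int_\T\frac{\cos\tau-\cos n\tau}{|1-e^{i\tau}|^\al}\,d\tau .
\]
The function $k_n$ is symmetric, and $k_n(r,r')=r^{-\al}\kappa_n(r'/r)$ for $r'<r$. Up to normalization, the formulas below are those used in \cite{dHH,GS}.

\begin{lemma}\label{lem:int}
We have
\begin{align}
\kappa_n(b)&=2\sin\tfrac{\pi\al}2\ b^n\int_0^1x^{n-1+\frac\al2}(1-x)^{-\frac\al2}(1-b^2x)^{-\frac\al2}\,dx,\label{kappa}\\
\Theta_n&=\lim_{b\to1}(\kappa_1-\kappa_n)(b)=2\sin\tfrac{\pi\al}2\int_0^1x^{\frac\al2}(1-x^{n-1})(1-x)^{-\al}\,dx.\label{Theta}
\end{align}
In particular $0<\kappa_{n+1}<\kappa_n$, the function $\kappa_n(b)/b^n$ has positive derivative, and $0=\Theta_1<\Theta_2<\dots$ Moreover, $\lambda_n\le C\Theta_n$ for $n\ge2$.
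\end{lemma}

\begin{proof}
Write $(1-z)^{-\al/2}=\sum_jc_jz^j$. By the Beta integral,
\[
c_j=\frac{\sin(\pi\al/2)}\pi\int_0^1x^{j-1+\frac\al2}(1-x)^{-\frac\al2}dx .
\]
Multiplying the series at $z=be^{i\tau}$ and $z=be^{-i\tau}$ gives $\kappa_n(b)=2\pi\sum_jc_jc_{j+n}b^{2j+n}$. We insert the integral for $c_{j+n}$ and sum in $j$ to obtain \eqref{kappa}.

Both equalities in \eqref{Theta} follow by dominated convergence. For the first we use $|1-be^{i\tau}|\ge\sqrt b\,|1-e^{i\tau}|$, and for the second $1-(bx)^{n-1}\le(n-1)(1-b^2x)$.

Finally, for $n\ge2$ and $0<x<1$ we have $1-(1-x)^{n-1}\ge C^{-1}\min(1,nx)$. Therefore
\[
\lambda_n\le C\int_0^{1/2}x^{-\al}\min(1,nx)\,dx\le C\Theta_n .\qedhere
\]
\end{proof}

\section{Collinear configurations}

The following lemma is the analogue of a classical fact about central configurations of the $N$-body problem, see \cite{Pac}.

\begin{lemma}\label{lem:collinear}
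If $v$ has $N\ge3$ children, no minimizer of the function $W_v$ in \eqref{W} is collinear.
\end{lemma}

\begin{proof}
Let $(\xi_1,\dots,\xi_N)$ be a collinear critical point. Adding the critical point equations gives $\sum\gamma_j\xi_j=0$. After a rotation and a relabeling, the points are real and $\xi_1>\xi_2>\dots>\xi_N$. Put $f(x)=M\al x^{-\al-1}$ and $d=\xi_1-\xi_2$. The first two equations are
\[
\omega\xi_1=\gamma_2f(d)+\sum_{j\ge3}\gamma_jf(\xi_1-\xi_j),\qquad
\omega\xi_2=-\gamma_1f(d)+\sum_{j\ge3}\gamma_jf(\xi_2-\xi_j).
\]
Since $f$ is strictly decreasing and $N\ge3$, subtraction gives $\omega d<(\gamma_1+\gamma_2)f(d)$.

The second variation of $W_v$ under vertical displacements $(y_j)_j$ is
\[
\omega\sum_j\gamma_jy_j^2-M\al\sum_{j<l}\gamma_j\gamma_l|\xi_j-\xi_l|^{-\al-2}(y_j-y_l)^2 .
\]
For $y_1=1/\gamma_1$, $y_2=-1/\gamma_2$ and $y_j=0$ otherwise, it is at most
\[
\Big(\frac1{\gamma_1}+\frac1{\gamma_2}\Big)\Big(\omega-(\gamma_1+\gamma_2)\frac{f(d)}d\Big)<0 .
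\]
So the configuration is not a minimizer.
\end{proof}

\end{document}
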